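\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}
\newcommand\Ac{\mathcal{A}}
\newcommand\BB{\mathcal{B}}
\newcommand\Hb{\mathbb{H}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[Spectral Multiplicity via the Twisting Operator]{Spectral Multiplicity for Maa\ss{} Newforms via the Trace of the Twisting Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maa\ss{} newform, multiplicity, quadratic twist, Weyl law}
\subjclass[2020]{11F12 (primary); 11F72 (secondary)}

\begin{abstract}
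Humphries proved that if $s(q)$ odd primes divide $q$ at least twice, then an explicit positive proportion of the new cuspidal spectrum of $\Gamma_0(q) \backslash \Hb$ has multiplicity at least $2^{s(q)}$. We give a short proof, with the same proportion, from the basic theory of newforms and Selberg's Weyl law. The main point is that the number of newforms fixed by a quadratic twist is at most the trace of the twisting operator, and that the Weyl law makes this trace negligible. Automorphic induction and the classification of local representations are not used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}

For a positive integer $q$, let $\Gamma_0(q)$ be the group of matrices in $\SL_2(\Z)$ that are upper triangular modulo $q$. Write $\BB^{\ast}(q)$ for the set of normalised Maa\ss{} newforms of weight $0$ and principal character on this group. Each $f \in \BB^{\ast}(q)$ is an eigenfunction of
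\[\Delta = -y^2 \left(\frac{\partial^2}{\partial x^2} + \frac{\partial^2}{\partial y^2}\right).\]
The eigenvalues $\lambda_f$, listed once for each $f$, make up the new cuspidal spectrum of $\Gamma_0(q) \backslash \Hb$. The density of a subset $S \subseteq \BB^{\ast}(q)$, or of the corresponding list of eigenvalues, is
\[\lim_{T \to \infty} \frac{\#\{f \in S : \lambda_f \leq T^2\}}{\#\{f \in \BB^{\ast}(q) : \lambda_f \leq T^2\}}.\]

For squarefree $q$, no eigenvalue is expected to be repeated. Str\"{o}mberg \cite{Stromberg} showed that for $q = 9$, at least two-fifths of them are. Humphries extended this to all levels divisible by the square of an odd prime, and our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Humphries {\cite[Theorem 1.1]{Humphries}}]\label{mainthm}
Suppose that exactly $s(q)$ odd primes $p$ satisfy $p^2 \mid q$. There is a subset of $\BB^{\ast}(q)$ of density
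\[\prod_{\substack{p^2 \parallel q \\ p \text{ odd}}} \left(1 - \frac{p}{p^2 - p - 1}\right)\]
whose eigenvalues all have multiplicity at least $2^{s(q)}$ in the new cuspidal spectrum of $\Gamma_0(q) \backslash \Hb$.
\end{theorem}

The restriction of the product to odd primes is left implicit in the statement in \cite{Humphries}, but it is what is proved there; the factor at $p = 2$ would be $-1$.

\subsection{Method of Proof}

As in \cite{Humphries}, the repeated eigenvalues come from twists. Let $f$ be a newform, with level $q_f$ and Hecke eigenvalues $\lambda_f(\ell)$, and let $\chi$ be a real primitive Dirichlet character. Then $f \otimes \chi$ denotes the newform with Hecke eigenvalues $\chi(\ell) \lambda_f(\ell)$ at almost all (that is, all but finitely many) primes $\ell$. It has the same Laplacian eigenvalue as $f$. For odd squarefree $d$, we write $\chi_d$ for the Jacobi symbol $\left(\frac{\cdot}{d}\right)$.

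We need to know when a twist has the same level as $f$, and when it differs from $f$. The first question has the following answer, in which $c_p(f)$ is the exponent of the prime $p$ in $q_f$.

\begin{theorem}[cf.\ {\cite[Theorem 6]{AL}, \cite[Theorem 1.2]{Humphries}}]\label{levelthm}
Let $f$ be a newform, let $p$ be an odd prime, and put $g = f \otimes \chi_p$. Then $c_{\ell}(g) = c_{\ell}(f)$ for every prime $\ell \neq p$, and either
\[c_p(g) = c_p(f) \geq 3 \qquad \text{or} \qquad \max\{c_p(f), c_p(g)\} = 2.\]
\end{theorem}

For the second question, we show that monomial newforms, those with $f \otimes \chi = f$, have density zero. Both arguments use the operator $R_{\chi}$ that multiplies the $n$-th Fourier coefficient by $\chi(n)$, which is a linear combination of rational translations. Theorem \ref{levelthm} follows from two identities between $2 \times 2$ matrices (Sections \ref{backgroundsect} and \ref{levelsect}). In Section \ref{monomialsect}, we compute the trace of $R_{\chi}$ on the cusp forms of level $q$ and eigenvalue at most $T^2$ in two ways. In the Atkin--Lehner basis, it is at least the number of monomial newforms. It is also a fixed linear combination of traces of elements other than $\pm 1$ of $\SL_2(\Z/q\Z)$, and these are $o(T^2)$ by the Weyl law. Inclusion--exclusion then gives the following in Section \ref{Weylsect}.

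\begin{theorem}[cf.\ {\cite[Theorem 1.3]{Humphries}}]\label{densitythm}
Let $r$ be odd and squarefree with $r^2 \mid q$. The set of $f \in \BB^{\ast}(q)$ whose twists $f \otimes \chi_d$, $d \mid r$, are pairwise distinct elements of $\BB^{\ast}(q)$ has density
\[\prod_{\substack{p \mid r \\ p^2 \parallel q}} \left(1 - \frac{p}{p^2 - p - 1}\right).\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Apply Theorem \ref{densitythm} with $r$ the product of the odd primes $p$ such that $p^2 \mid q$. This integer has $2^{s(q)}$ divisors $d$, and every $f \otimes \chi_d$ has eigenvalue $\lambda_f$.
\end{proof}

\subsection{Humphries's Proof and Other Earlier Work}

The only earlier proof of Theorem \ref{mainthm} for general $q$ that we know of is the original one, which has three parts. The level of a twist is found by treating principal series, special, and supercuspidal representations in turn. Monomial forms are identified with Hecke characters of a quadratic field by a theorem of Labesse and Langlands \cite{LL}, and these characters are counted by means of a lattice of units. The density is computed from Palm's Weyl law with prescribed local components \cite{Palm}, together with an enumeration of the local representations of conductor $p^2$. Booker, Lee, and Str\"{o}mbergsson \cite{BLS} have since given a more general formula for the conductor of a twist, also by local case analysis, as well as an explicit trace formula for twist-minimal forms.

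None of these tools is needed below. We quote only Propositions \ref{newformprop} and \ref{Weylprop}, which are classical and make no mention of twists. The ad\`{e}lic method does yield two further results that we do not address: an analogue over number fields, and the bound $O(T)$ in place of $o(T^2)$ for the number of monomial newforms.

Several of our ideas have precedents. The deduction of Theorem \ref{mainthm} from Theorem \ref{densitythm} is that of \cite{Humphries}, where it is also pointed out that Atkin and Lehner's classical treatment of Theorem \ref{levelthm} can be adapted to Maa\ss{} forms. Lemma \ref{twistlemma} is standard \cite[Proposition 3.64]{Shimura}, and the count of newforms \eqref{newWeyl} appears in work of Risager \cite{Risager}. Str\"{o}mberg's argument for $q = 9$ uses the eigenspaces of $z \mapsto z + 1/3$ and the conjugation of $\Gamma_0(9)$ to $\pm\Gamma(3)$. That traces of translations detect monomial forms goes back to Hecke's study \cite{Hecke} of the action of $\SL_2(\Z/p\Z)$ on holomorphic cusp forms, and Saito and Yamauchi \cite{SY} computed traces of operators built from $R_{\chi}$ on such forms. Lemma \ref{equivariantlemma} is the counterpart for modular surfaces of a theorem of Donnelly \cite{Donnelly} on compact manifolds. Our contribution is to combine that lemma with the positivity in Lemma \ref{tracelemma}, so that monomial newforms can be discarded without being classified.

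\section{Some Background on Maa\ss{} Forms}\label{backgroundsect}

\subsection{Definitions}

A cusp form for a congruence subgroup $\Gamma \subseteq \SL_2(\Z)$ is a $\Gamma$-invariant eigenfunction of $\Delta$ on $\Hb$ that decays rapidly at every cusp. We write $\Ac(\Gamma;T)$ for the finite-dimensional space spanned by those with eigenvalue at most $T^2$. Put $(F|\gamma)(z) = F(\gamma z)$ and
\[U(x) = \begin{pmatrix} 1 & x \\ 0 & 1 \end{pmatrix}.\]
If $F$ is a cusp form and $\gamma \in \SL_2(\Q)$, then $F|\gamma$ is a cusp form for some congruence subgroup, with the same eigenvalue. We divide the Petersson inner product on $\Gamma \backslash \Hb$ by $\vol(\Gamma \backslash \Hb)$. It is then independent of $\Gamma$, and $\langle F|\gamma, G|\gamma \rangle = \langle F,G \rangle$ for $\gamma \in \SL_2(\Q)$.

A cusp form for $\Gamma_0(q)$ with eigenvalue $1/4 + t^2$ has an expansion
\[F(z) = \sum_{n \neq 0} \rho_F(n) \sqrt{|n|y} \, K_{it}(2\pi |n| y) e^{2\pi i n x}.\]
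For a prime $\ell \nmid q$, the Hecke operator $T_{\ell}$ replaces $\rho_F(n)$ by $\rho_F(\ell n) + \rho_F(n/\ell)$, where $\rho_F$ vanishes off the integers. Newforms are normalised by $\rho_f(1) = 1$. We write $f_k(z) = f(kz)$, so that $\rho_{f_k}(n) = \rho_f(n/k)$.

\begin{proposition}[Theory of newforms]\label{newformprop}
Let $q$ be a positive integer.
\begin{enumerate}
\item[(i)] The forms $f_k$, where $f$ is a newform with $\lambda_f \leq T^2$ and $k q_f \mid q$, are a basis of $\Ac(\Gamma_0(q);T)$. They satisfy $T_{\ell} f_k = \lambda_f(\ell) f_k$ for primes $\ell \nmid q$.
\item[(ii)] Let $F \neq 0$ be a cusp form for $\Gamma_0(q)$ that is an eigenfunction of almost all $T_{\ell}$. Among the newforms of all levels, exactly one, say $g$, has the same eigenvalue as $F$ for almost all $T_{\ell}$. Moreover, $q_g \mid q$, and $F$ is a linear combination of the $g_k$ with $k q_g \mid q$.
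\end{enumerate}
\end{proposition}

This is due to Atkin and Lehner \cite{AL} for holomorphic forms. For Maa\ss{} forms, see \cite{Casselman} or \cite[Chapter III, \S 4]{Strombergsson}.

\subsection{Selberg's Weyl Law}

Let $\Gamma(q)$ be the principal congruence subgroup of level $q$, let $\pm\Gamma(q) \subseteq \Gamma \subseteq \SL_2(\Z)$, and let $\psi$ be a one-dimensional character of $\Gamma$ that is trivial on $\pm\Gamma(q)$. We write $\Ac(\Gamma,\psi;T)$ for the space of $F \in \Ac(\Gamma(q);T)$ with $F|\gamma = \psi(\gamma) F$ for all $\gamma \in \Gamma$.

\begin{proposition}[Selberg]\label{Weylprop}
For fixed $\Gamma$ and $\psi$, as $T \to \infty$,
\[\dim \Ac(\Gamma,\psi;T) \leq \frac{\vol(\Gamma \backslash \Hb)}{4\pi} T^2 + o(T^2),\]
with equality when $\psi$ is trivial.
\end{proposition}

See \cite[p.\ 668]{Selberg} and \cite[Theorem 5.2.1]{Venkov}, and \cite{Muller} for a survey. The formula in these sources holds for every cofinite Fuchsian group and unitary character. It says that the number of eigenvalues plus the winding number of the scattering determinant is asymptotic to $\vol(\Gamma \backslash \Hb) T^2 / 4\pi$. The winding number is always at least $-O(T)$, which gives the inequality. For a congruence subgroup and trivial $\psi$, it is $O(T \log T)$ and only finitely many eigenvalues are noncuspidal, which gives the equality.

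\subsection{Bounding the Level of a Twist}

Let $\chi$ be a real primitive character modulo $m$, with Gauss sum $\tau(\chi)$. For a cusp form $F$ of period $1$, set
\[R_{\chi} F = \frac{1}{\tau(\chi)} \sum_{u \bmod m} \chi(u) \, F|U(u/m).\]
The $n$-th Fourier coefficient of $R_{\chi} F$ is $\chi(n) \rho_F(n)$. Hence, for primes $\ell$ dividing neither $m$ nor the level,
\begin{equation}\label{commute}
T_{\ell} R_{\chi} = \chi(\ell) R_{\chi} T_{\ell}.
\end{equation}

\begin{lemma}\label{twistlemma}
If $m^2 \mid q$ and $F$ is a cusp form for $\Gamma_0(q)$, then so is $R_{\chi} F$.
\end{lemma}

\begin{proof}
Let $\gamma = \left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right) \in \Gamma_0(q)$. Since $m^2 \mid c$, the matrix
\[U(u/m) \, \gamma \, U(-ud^2/m) = \begin{pmatrix} a + cu/m & b - bcdu/m - cd^2u^2/m^2 \\ c & d - cd^2u/m \end{pmatrix}\]
lies in $\Gamma_0(q)$. Thus $F|U(u/m)\gamma = F|U(ud^2/m)$. The map $u \mapsto ud^2$ permutes the residues modulo $m$ and preserves $\chi$, so $(R_{\chi} F)|\gamma = R_{\chi} F$.
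\end{proof}

If $f$ is a newform, then $R_{\chi} f$ is therefore a cusp form for $\Gamma_0(\lcm(q_f,m^2))$, with first coefficient $1$ and eigenvalue $\lambda_f$. By \eqref{commute} and Proposition \ref{newformprop}(ii), the twist $f \otimes \chi$ exists and is unique, its eigenvalue is $\lambda_f$, and its level divides $\lcm(q_f,m^2)$. By uniqueness, twisting is an action of the group of real primitive characters on the set of all newforms. In particular $(f \otimes \chi) \otimes \chi = f$, so the bound on the level applies in both directions:
\begin{equation}\label{lcmeq}
\lcm(q_{f \otimes \chi}, m^2) = \lcm(q_f, m^2).
\end{equation}

\section{Proof of Theorem \ref{levelthm}}\label{levelsect}

By \eqref{lcmeq} with $m = p$, the levels of $f$ and $g$ have the same prime-to-$p$ part $M$, and $\max\{c_p(f),2\} = \max\{c_p(g),2\}$. It remains to rule out that both levels divide $Mp$. Suppose that they do.

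The nonzero form $R_{\chi_p} f$ is invariant under $\Gamma_0(Mp^2)$, so by Proposition \ref{newformprop}(ii) it is a linear combination of $g$, $g_p$, and $g_{p^2}$. We claim that if $G$ is any of these three forms, then $\langle f|U(u/p), G \rangle$ takes the same value for all $u$ coprime to $p$. Since $\sum_u \chi_p(u) = 0$, this makes $R_{\chi_p} f$ orthogonal to each $G$, and so to itself, which is a contradiction.

If $G$ is $g_p$ or $g_{p^2}$, then $G$ has period $1/p$, and the inner product equals $\langle f,G \rangle$. Now let $G = g$. Given $u$ and $v$ coprime to $p$, choose a multiple $t$ of $M$ with $tuv \equiv u - v \pmod{p}$. Then both
\[\gamma = \begin{pmatrix} 1 & 0 \\ tp & 1 \end{pmatrix} \quad \text{and} \quad U(u/p) \, \gamma \, U(-v/p) = \begin{pmatrix} 1 + tu & (u - v - tuv)/p \\ tp & 1 - tv \end{pmatrix}\]
lie in $\Gamma_0(Mp)$, which fixes $f$ and $g$. Therefore
\[\langle f|U(u/p), g \rangle = \langle f|U(u/p)\gamma, g|\gamma \rangle = \langle f|U(v/p), g \rangle,\]
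as claimed. \qed

\section{Counting Monomial Newforms}\label{monomialsect}

In this section, $\chi$ is a real primitive character modulo $m > 1$, and $m^2 \mid q$. By Lemma \ref{twistlemma}, $R_{\chi}$ acts on $V = \Ac(\Gamma_0(q);T)$. We also put $W = \Ac(\Gamma(q);T)$, on which $\SL_2(\Z)$ acts by $F \mapsto F|\gamma$.

\begin{lemma}\label{tracelemma}
We have
\[\#\{f \in \BB^{\ast}(q) : f \otimes \chi = f, \ \lambda_f \leq T^2\} \leq \tr(R_{\chi}; V).\]
\end{lemma}

\begin{proof}
By Proposition \ref{newformprop}(i), $V = \bigoplus_f V_f$, where $f$ runs over the newforms with $q_f \mid q$ and $\lambda_f \leq T^2$, and $V_f$ has basis $\{f_k : k \mid q/q_f\}$. By \eqref{commute} and Proposition \ref{newformprop}(ii), $R_{\chi}$ maps $V_f$ into $V_{f \otimes \chi}$. So only those $f$ with $f \otimes \chi = f$ contribute to the trace.

Fix such an $f$. Among positive indices, the first nonzero Fourier coefficient of $f_k$ is the $k$-th. The coefficients of $R_{\chi} f_k - \chi(k) f_k \in V_f$ vanish at $1, \ldots, k$, so this form is a combination of the $f_j$ with $j > k$. Thus $R_{\chi}$ is triangular on $V_f$, with trace
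\[\sum_{k \mid q/q_f} \chi(k) = \prod_{\ell^a \parallel q/q_f} \left(1 + \chi(\ell) + \cdots + \chi(\ell)^a\right).\]
This is nonnegative because $\chi(\ell) \in \{0, \pm 1\}$, and it equals $1$ when $q_f = q$.
\end{proof}

\begin{lemma}\label{equivariantlemma}
If $\gamma \in \SL_2(\Z)$ does not lie in $\pm\Gamma(q)$, then $\tr(\gamma; W) = o(T^2)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be generated by $\gamma$ and $\pm\Gamma(q)$, so that $\Gamma / {\pm\Gamma(q)}$ is cyclic of order $h > 1$, and put $C = \vol(\Gamma \backslash \Hb)/4\pi$. The space $W$ is the direct sum of the spaces $\Ac(\Gamma,\psi;T)$ over the $h$ characters $\psi$ of this cyclic group. By Proposition \ref{Weylprop}, each summand has dimension at most $CT^2 + o(T^2)$, while $\dim W = hCT^2 + o(T^2)$. So each summand has dimension $CT^2 + o(T^2)$. Since $\sum_{\psi} \psi(\gamma) = 0$,
\[\tr(\gamma; W) = \sum_{\psi} \psi(\gamma) \dim \Ac(\Gamma,\psi;T) = o(T^2).\qedhere\]
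\end{proof}

\begin{proposition}\label{monomialprop}
The number of $f \in \BB^{\ast}(q)$ with $f \otimes \chi = f$ and $\lambda_f \leq T^2$ is $o(T^2)$.
\end{proposition}

\begin{proof}
The substitution $F(z) \mapsto F(z/m)$ identifies $V$ with the subspace $W^H$ of $W$ fixed by
\[H = \left\{\begin{pmatrix} a & b \\ c & d \end{pmatrix} \in \SL_2(\Z) : m \mid b, \ \frac{q}{m} \mid c\right\} \supseteq \pm\Gamma(q),\]
and it turns $U(u/m)$ into $U(u)$. Averaging over $H/\Gamma(q)$ projects $W$ onto $W^H$. This projection followed by $R_{\chi}$ maps $W$ into $W^H$ and agrees with $R_{\chi}$ on $W^H$, so its trace on $W$ is $\tr(R_{\chi};V)$. That is,
\[\tr(R_{\chi}; V) = \frac{1}{\tau(\chi) \, [H : \Gamma(q)]} \sum_{u \bmod m} \chi(u) \sum_{\delta \in H/\Gamma(q)} \tr(\delta U(u); W).\]
If $\chi(u) \neq 0$, then $m \nmid u$, so $\delta U(u)$ lies outside $H$ and hence outside $\pm\Gamma(q)$. Every term is therefore $o(T^2)$ by Lemma \ref{equivariantlemma}, and Lemma \ref{tracelemma} finishes the proof.
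\end{proof}

\section{Weyl Laws for Newforms}\label{Weylsect}

Let $\iota(q) = q \prod_{p \mid q} (1 + 1/p)$ be the index of $\Gamma_0(q)$ in $\SL_2(\Z)$, so that $\vol(\Gamma_0(q) \backslash \Hb) = \pi \iota(q)/3$. Propositions \ref{newformprop}(i) and \ref{Weylprop} give
\[\sum_{N \mid q} \sum_{k \mid q/N} \#\{f \in \BB^{\ast}(N) : \lambda_f \leq T^2\} = \frac{\iota(q)}{12} T^2 + o(T^2).\]
Applying M\"{o}bius inversion twice, we obtain
\begin{equation}\label{newWeyl}
\#\{f \in \BB^{\ast}(q) : \lambda_f \leq T^2\} = \frac{\beta(q)}{12} T^2 + o(T^2), \qquad \beta = \mu \ast \mu \ast \iota.
\end{equation}
The function $\beta$ is multiplicative and positive, with
\[\beta(p) = p - 1, \qquad \beta(p^2) = p^2 - p - 1, \qquad \beta(p^a) = p^{a - 3} (p - 1)^2 (p + 1) \quad (a \geq 3).\]

\begin{proof}[Proof of Theorem \ref{densitythm}]
Twisting by $\chi_d$ can be carried out one prime at a time, in any order. By Theorem \ref{levelthm}, every newform $f$ therefore satisfies
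\begin{equation}\label{primebyprime}
c_p(f \otimes \chi_d) = \begin{cases} c_p(f \otimes \chi_p) & \text{if } p \mid d, \\ c_p(f) & \text{if } p \nmid d. \end{cases}
\end{equation}
Let $r_0$ be the product of the primes $p \mid r$ with $p^2 \parallel q$. For $d \mid r_0$, put
\[E_d = \{f \in \BB^{\ast}(q) : c_p(f \otimes \chi_p) \leq 1 \text{ for all } p \mid d\}.\]
Let $S$ be the set of $f \in \BB^{\ast}(q)$ with $f \otimes \chi_d \in \BB^{\ast}(q)$ for all $d \mid r$. By Theorem \ref{levelthm} and \eqref{primebyprime}, $S = \BB^{\ast}(q) \setminus \bigcup_{p \mid r_0} E_p$.

For $d \mid r_0$, the involution $f \mapsto f \otimes \chi_d$ gives a bijection
\[E_d \longrightarrow \bigsqcup_{k \mid d} \BB^{\ast}(kq/d^2).\]
Indeed, it maps $E_d$ into the right-hand side by \eqref{primebyprime}. Conversely, if $g$ lies in the right-hand side and $p \mid d$, then $c_p(g) \leq 1$, so $c_p(g \otimes \chi_p) = 2$ by Theorem \ref{levelthm}. By \eqref{primebyprime}, the newform $f = g \otimes \chi_d$ then has level $q$, and $c_p(f \otimes \chi_p) = c_p(g) \leq 1$ for $p \mid d$.

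As $q/d^2$ is coprime to $d$, it follows from \eqref{newWeyl} that $E_d$ has density
\[\sum_{k \mid d} \frac{\beta(kq/d^2)}{\beta(q)} = \prod_{p \mid d} \frac{1 + \beta(p)}{\beta(p^2)} = \prod_{p \mid d} \frac{p}{p^2 - p - 1}.\]
By inclusion--exclusion, $S$ has density
\[\sum_{d \mid r_0} \mu(d) \prod_{p \mid d} \frac{p}{p^2 - p - 1} = \prod_{p \mid r_0} \left(1 - \frac{p}{p^2 - p - 1}\right).\]
Finally, the group $\{\chi_d : d \mid r\}$ acts on $S$. The twists of $f \in S$ are pairwise distinct unless $f \otimes \chi_d = f$ for some $d \mid r$ with $d > 1$, and such $f$ have density zero by Proposition \ref{monomialprop} and \eqref{newWeyl}.
\end{proof}

\section{Consequences for Even Level}

Twists by characters of even conductor are left aside in \cite[\S 6.1]{Humphries}, where it is suggested that they could also be treated. Since \eqref{lcmeq} and Proposition \ref{monomialprop} do not require $m$ to be odd, the following needs no further work.

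\begin{proposition}
In Theorem \ref{mainthm}, the multiplicity $2^{s(q)}$ can be replaced by $2^{s(q) + 1}$ if $2^5 \mid q$, and by $2^{s(q) + 2}$ if $2^7 \mid q$, with the same density.
\end{proposition}

\begin{proof}
Take $r$ as in the proof of Theorem \ref{mainthm}, and $S$ as above. Let $X$ be the group of real primitive characters of conductor dividing $4r$ in the first case and $8r$ in the second. Its order is $2^{s(q) + 1}$ or $2^{s(q) + 2}$ respectively. If $\chi \in X$ has conductor $m \in \{4,8\}$, then $2m^2 \mid q$, so twisting by $\chi$ preserves $\BB^{\ast}(q)$ by \eqref{lcmeq}. Hence the $X$-orbit of each $f \in S$ lies in $\BB^{\ast}(q)$. Proposition \ref{monomialprop} applies to every nontrivial character in $X$, so this orbit has $\# X$ elements for all $f \in S$ outside a set of density zero.
\end{proof}

\end{document}
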